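# Condorcet Domains and Median Graphs: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puppe and Slinko proved that the graph associated with a closed Condorcet domain is a median graph whose shortest paths describe Kemeny betweenness. They also proved that every finite median graph arises in this way, with no more alternatives than it has vertices. Their argument rests on a theorem of Bandelt and Chepoi about interval spaces and on Mulder's convex expansion theorem. We derive both statements directly from the definitions. For the first, we count the ways in which a pair of alternatives can split the domain. For the second, we take the vertices themselves as alternatives and write down the required orders by an explicit rule.

**JEL Classification:** D71

**Keywords:** Condorcet domains, median graphs, majority relation, betweenness.

## 1 Introduction

Since the work of Black (1948) and Sen (1966), restricting individual preferences has been a standard way to rule out majority cycles. Sets of linear orders that achieve this are known as Condorcet domains; Puppe and Slinko (2025) give a book-length account. Such a domain is *closed* if majority voting by an odd number of voters never leads outside it.

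Following work of Nehring and Puppe (2007) and Demange (2012), Puppe and Slinko (2019, Theorems 4 and 5) determined the possible shapes of closed Condorcet domains. Join two orders of a domain when no third order of the domain lies between them. Then (i) a closed Condorcet domain yields a median graph, in which lying on a shortest path means the same as lying between in the sense of Kemeny, and (ii) every median graph with $k$ vertices is obtained from a closed Condorcet domain on at most $k$ alternatives.

Each half of the original proof invokes a substantial theorem. Part (i) uses the result of Bandelt and Chepoi (1996) that geometric interval operators with the triangle condition are graphic. Part (ii), like its precursor in Clearwater, Puppe and Slinko (2015), uses Mulder's (1978) theorem that every median graph is built from a point by convex expansions. An alternative is cloned at each expansion, and the edges are then checked case by case. Recently, Gao and Peng (2026) extended (i) to finite Coxeter groups by developing a theory of Condorcet root posets. For (ii) they refer to the original paper.

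The proof given here quotes no theorem. For (i), majority voting among three orders shows that exactly one split of the domain separates two neighbors, and this identifies the distance in the graph. For (ii), the graph is not decomposed at all. Each vertex $v$ ranks all vertices so as to record whether the distance from $v$ rises or falls along each edge of a spanning tree. This record determines $v$, and it turns medians into majorities. Several ingredients are classical, and their sources are given at the end of Section 3.

Section 2 fixes the notation and reduces closedness to profiles of three voters. Section 3 proves (i) and (ii). An appendix, on which the main proof does not depend, recovers two related results.

## 2 Closed Condorcet Domains and Majorities of Three

The facts in this section are known. We include their proofs so that nothing has to be taken on trust.

### 2.1 Domains and Betweenness

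Let $X$ be a non-empty finite set of alternatives and $\mathcal R(X)$ the set of strict linear orders on $X$, regarded as sets of ordered pairs. A *domain* is a non-empty set $\mathcal D\subseteq\mathcal R(X)$, and a *profile* over $\mathcal D$ is a sequence $(R_1,\dots,R_n)$ of its members. The *majority relation* of the profile consists of the pairs $(x,y)$ that belong to $R_i$ for more than $n/2$ voters $i$. We call $\mathcal D$ a *Condorcet domain* if this relation is always acyclic, and a *closed* one if, in addition, it belongs to $\mathcal D$ whenever $n$ is odd.

An order $Q$ lies *between* $R$ and $R'$, written $Q\in[R,R']$, if $Q\supseteq R\cap R'$ (Kemeny, 1959). Distinct orders $R,R'\in\mathcal D$ are *neighbors* if $[R,R']\cap\mathcal D=\{R,R'\}$. The *associated graph* $\Gamma_{\mathcal D}$ has vertex set $\mathcal D$, and its edges are the pairs of neighbors.

The majority relation of three orders is
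$$\operatorname{maj}(R_1,R_2,R_3)=(R_1\cap R_2)\cup(R_1\cap R_3)\cup(R_2\cap R_3).$$
It compares every two distinct alternatives, so a linear order that contains it equals it. Hence, for $Q\in\mathcal R(X)$,
$$Q\in[R_1,R_2]\cap[R_1,R_3]\cap[R_2,R_3]\iff Q=\operatorname{maj}(R_1,R_2,R_3).\tag{2.1}$$
In particular, $Q\in[R,R']$ if and only if $Q=\operatorname{maj}(R,R',Q)$.

### 2.2 Three Voters Suffice

**Lemma 2.1.** *If a domain $\mathcal D$ contains $\operatorname{maj}(R_1,R_2,R_3)$ for all $R_1,R_2,R_3\in\mathcal D$, then it is a closed Condorcet domain.*

**Proof.** Let $P$ be the majority relation of an odd number of voters with orders in $\mathcal D$. We show by induction on $|S|$ that every $S\subseteq P$ is contained in some order of $\mathcal D$. If $|S|\le2$, this holds because two majorities share a voter. Otherwise choose distinct $s_1,s_2,s_3\in S$ and orders $Q_i\in\mathcal D$ containing $S\setminus\{s_i\}$. Every element of $S$ lies in at least two of the $Q_i$, so $S\subseteq\operatorname{maj}(Q_1,Q_2,Q_3)\in\mathcal D$.

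Thus $P$ is contained in an order of $\mathcal D$, and equals it because $P$ compares every two distinct alternatives. If the number of voters is even, adding one voter preserves all strict majorities, so the majority relation is acyclic in that case too. $\Box$

## 3 The Correspondence with Median Graphs

Subsection 3.1 proves the one property of median graphs that we need. Subsections 3.2 and 3.3 establish the two directions of the correspondence, independently of each other.

### 3.1 Median Graphs and the Two Sides of an Edge

Let $\Gamma=(V,E)$ be a connected graph with distance $d$. The vertices *geodesically between* $u$ and $v$ are those on shortest paths from $u$ to $v$. They form the set
$$I(u,v)=\{w\in V\mid d(u,w)+d(w,v)=d(u,v)\}.$$
Concatenating shortest paths shows that $I(u,w)\subseteq I(u,v)$ whenever $w\in I(u,v)$. The graph is *median* if, for all $u,v,w\in V$, the set $I(u,v)\cap I(u,w)\cap I(v,w)$ has exactly one element, denoted $\operatorname{med}(u,v,w)$.

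The *sides* of an edge $ab$ are the disjoint sets
$$W_{ab}=\{v\mid d(v,b)=d(v,a)+1\},\qquad W_{ba}=\{v\mid d(v,a)=d(v,b)+1\}.$$
If $v\in W_{ab}$, any shortest path from $v$ to $a$, followed by the edge $ab$, is a shortest path to $b$, and so are its final segments. Therefore
$$v\in W_{ab}\ \Longrightarrow\ I(v,a)\subseteq I(v,b)\cap W_{ab}.\tag{3.1}$$

**Lemma 3.1.** *In a median graph, the two sides of any edge $ab$ partition the vertices, and a side that contains $u$ and $v$ contains $I(u,v)$.*

**Proof.** For any $v$, the vertex $\operatorname{med}(v,a,b)$ lies in $I(a,b)=\{a,b\}$. If it is $a$, then $v\in W_{ab}$, and if it is $b$, then $v\in W_{ba}$.

Now let $u,v\in W_{ab}$. Suppose that $I(u,v)\cap W_{ba}$ is non-empty, and choose $z$ in it nearest to $b$. The vertex $\operatorname{med}(u,z,b)$ lies in $I(u,z)\subseteq I(u,v)$ and, by (3.1), in $I(z,b)\subseteq W_{ba}$. By the choice of $z$ it equals $z$, so $z\in I(u,b)$. Likewise $z\in I(v,b)$, and hence $z=\operatorname{med}(u,v,b)$. But by (3.1), $\operatorname{med}(u,v,a)$ is also a median of $u,v,b$, and it lies in $W_{ab}$. This contradicts the uniqueness of the median. $\Box$

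### 3.2 The Graph of a Closed Condorcet Domain is Median

Let $\mathcal D$ be a domain. For distinct $x,y\in X$ put $\mathcal V_{xy}=\{Q\in\mathcal D\mid xQy\}$, and call the unordered pair $\{\mathcal V_{xy},\mathcal V_{yx}\}$ a *split*. Let $\delta(R,R')$ be the number of splits that separate $R$ from $R'$, where *each split is counted once*, however many pairs of alternatives give rise to it. This number is zero exactly when $R=R'$.

Take $R,Q,R'\in\mathcal D$. A split that separates $R$ from $R'$ contributes $1$ to $\delta(R,Q)+\delta(Q,R')$. Any other split contributes $2$ if it separates $Q$ from both $R$ and $R'$, and $0$ otherwise. Thus
$$\delta(R,R')\le\delta(R,Q)+\delta(Q,R'),\quad\text{with equality if and only if }Q\in[R,R'].\tag{3.2}$$

**Theorem 1 (Puppe and Slinko).** *If $\mathcal D$ is a closed Condorcet domain, then $\Gamma_{\mathcal D}$ is a median graph, and $I(R,R')=[R,R']\cap\mathcal D$ for all $R,R'\in\mathcal D$.*

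**Proof.** Let $R,R'$ be neighbors, and take any $x,y$ with $xRy$ and $yR'x$. For every $Q\in\mathcal D$, the order $\operatorname{maj}(R,R',Q)$ lies in $[R,R']\cap\mathcal D=\{R,R'\}$ and ranks $x,y$ as $Q$ does. Hence
$$\mathcal V_{xy}=\{Q\in\mathcal D\mid\operatorname{maj}(R,R',Q)=R\}.$$
The right-hand side does not depend on $x,y$, so $\delta(R,R')=1$.

Now let $R,R'\in\mathcal D$ be arbitrary. By (3.2), every walk from $R$ to $R'$ has at least $\delta(R,R')$ edges. We find one with exactly this many by induction on $\delta(R,R')$. If $R$ and $R'$ are equal or are neighbors, this is immediate. Otherwise a third order $Q\in\mathcal D$ lies between them. Then $\delta(R,Q)$ and $\delta(Q,R')$ are positive with sum $\delta(R,R')$, and we concatenate the two walks given by induction.

So $\Gamma_{\mathcal D}$ is connected and its distance is $\delta$. The equality case of (3.2) now says that $I(R,R')=[R,R']\cap\mathcal D$. By (2.1) and closedness, any three vertices have exactly one median, namely their majority relation. $\Box$

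### 3.3 Every Median Graph Arises from Orders on Its Own Vertices

**Theorem 2 (Puppe and Slinko).** *Every finite median graph $\Gamma=(V,E)$ is isomorphic to $\Gamma_{\mathcal D}$ for some closed Condorcet domain $\mathcal D$ on $|V|$ alternatives.*

**Proof.** Since $\Gamma$ is connected, we can list its vertices as $x_1,\dots,x_k$ so that each $x_j$ with $j\ge2$ is adjacent to some earlier vertex $p_j$. For $v\in V$ define $R_v\in\mathcal R(V)$ by the following rule.

> *Start with $x_1$. For $j=2,\dots,k$, put $x_j$ at the top of the current ranking if $v$ is closer to $x_j$ than to $p_j$, and at the bottom otherwise.*

Let $\mathcal D=\{R_v\mid v\in V\}$. By Lemma 3.1, $d(v,p_j)-d(v,x_j)=\pm1$, and by construction
$$x_j\,R_v\,x_i\iff d(v,p_j)-d(v,x_j)=1\qquad(i<j).\tag{3.3}$$

*The map $v\mapsto R_v$ is injective.* If $R_u=R_v$, then by (3.3) the function $g(x)=d(u,x)-d(v,x)$ satisfies $g(x_j)=g(p_j)$ for all $j\ge2$, so it is constant. Hence $-d(u,v)=g(u)=g(v)=d(u,v)$, and $u=v$.

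*The map turns medians into majorities.* Let $u,v,w\in V$ and $i<j$. Two of $u,v,w$ lie on the same side of the edge $x_jp_j$, and by Lemma 3.1 that side contains $\operatorname{med}(u,v,w)$. By (3.3), the side determines how $x_i$ and $x_j$ are ranked. Therefore
$$R_{\operatorname{med}(u,v,w)}=\operatorname{maj}(R_u,R_v,R_w),$$
and $\mathcal D$ is a closed Condorcet domain by Lemma 2.1.

Together with (2.1), these two properties give
$$R_w\in[R_u,R_v]\iff R_w=R_{\operatorname{med}(u,v,w)}\iff w=\operatorname{med}(u,v,w)\iff w\in I(u,v).$$
Distinct vertices $u,v$ are adjacent exactly when $I(u,v)=\{u,v\}$, hence exactly when $R_u,R_v$ are neighbors. So $v\mapsto R_v$ is an isomorphism from $\Gamma$ to $\Gamma_{\mathcal D}$. $\Box$

**Example (A square with a pendant edge).** Let $\Gamma$ have the edges $ab,bc,cd,da,de$. List the vertices alphabetically and take $p_j=x_{j-1}$. In each row of distances below, a fall sends the next letter to the top and a rise sends it to the bottom.

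| $v$ | distances to $a,b,c,d,e$ | $R_v$ (best first) |
|---|---|---|
| $a$ | $0,1,2,1,2$ | $dabce$ |
| $b$ | $1,0,1,2,3$ | $bacde$ |
| $c$ | $2,1,0,1,2$ | $cbade$ |
| $d$ | $1,2,1,0,1$ | $dcabe$ |
| $e$ | $2,3,2,1,0$ | $edcab$ |

The neighbors $R_a$ and $R_b$ disagree on four pairs of alternatives. All four split the domain into $\{R_a,R_d,R_e\}$ and $\{R_b,R_c\}$, which illustrates why Subsection 3.2 counts splits rather than pairs.

**Relation to the literature.** Lemma 2.1 is the Helly-type argument of Nehring and Puppe (2007) and Puppe and Slinko (2019, Theorem 2), in the form familiar from Baker and Pixley (1975). The sides of an edge were studied by Djoković (1973). Their convexity in median graphs is classical (Mulder, 1978), and our proof of Lemma 3.1 is a version of the usual nearest-point, or gate, argument. For the link between graph medians and majority rule, see Bandelt and Barthélemy (1984).

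Measuring distance by separating splits is standard in the theory of median algebras; see Mulder and Schrijver (1979) and the treatment of walls by Bowditch. Subsection 3.2 adapts this method to orders, where it is especially short because the splits are given from the outset. Clearwater, Puppe and Slinko (2015) noted that all pairs reversed along an edge give the same split, but for profiles already assumed to be intermediate on a median graph.

Orders formed by successive insertions at the top or bottom are known as caterpillar group-separable orders (see Faliszewski, Karpov and Obraztsova, 2022). The original construction also produces orders of this shape if the same alternative is cloned every time. The use of a spanning tree in embedding problems goes back to Graham and Winkler (1985) and Feder (1992).

What Subsection 3.3 adds is the explicit rule (3.3) and its verification through the constant function $g$. One could also reach Theorem 2 by the classical embedding of a median graph in a hypercube. That route requires grouping the edges into classes, showing that these give an isometric embedding, and bounding their number. The function $g$ makes these steps, as well as the expansion theorem, unnecessary.

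## Appendix: Two Complements

Puppe and Slinko (2019, Lemma 3.1) apply the Bandelt–Chepoi theorem to two further classes of domains. Counting splits covers these as well.

**Proposition A.1.** *Let $\mathcal D$ be a domain such that (a) any two neighbors disagree on only one pair of alternatives, or (b) $\Gamma_{\mathcal D}$ is a tree. Then $I(R,R')=[R,R']\cap\mathcal D$ for all $R,R'\in\mathcal D$.*

**Proof.** In the proof of Theorem 1, this conclusion needed only that $\delta=1$ on neighbors, which is obvious in case (a).

In case (b), observe that each non-empty $\mathcal V_{xy}$ induces a connected subgraph. This follows by induction on $\delta$, since two distinct members that are not neighbors have a third order of $\mathcal D$ between them, again in $\mathcal V_{xy}$. If a split separates the ends of an edge, both its parts remain connected when that edge is deleted. They are therefore the two components of the resulting forest, so the edge determines the split. $\Box$

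Clearwater, Puppe and Slinko (2015) showed by induction that stars require the full number of alternatives in Theorem 2. This can also be seen by counting.

**Proposition A.2.** *If $\mathcal D\subseteq\mathcal R(X)$ is a closed Condorcet domain and $\Gamma_{\mathcal D}$ is a star with $k$ vertices, then $|X|\ge k$.*

**Proof.** Let $R$ be the center. Each of the $k-1$ leaves differs from $R$, so it reverses at least one of the $|X|-1$ pairs that are consecutive in $R$. By Theorem 1, $R$ lies between any two leaves, so no two leaves reverse the same pair. $\Box$

## References

Baker, K. A. and Pixley, A. F. (1975). Polynomial interpolation and the Chinese remainder theorem for algebraic systems. *Mathematische Zeitschrift* 143, 165–174.

Bandelt, H.-J. and Barthélemy, J.-P. (1984). Medians in median graphs. *Discrete Applied Mathematics* 8, 131–142.

Bandelt, H.-J. and Chepoi, V. (1996). A Helly theorem in weakly modular space. *Discrete Mathematics* 160, 25–39.

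Black, D. (1948). On the rationale of group decision-making. *Journal of Political Economy* 56, 23–34.

Bowditch, B. H. *Median Algebras.* Manuscript, University of Warwick.

Clearwater, A., Puppe, C. and Slinko, A. (2015). Generalizing the single-crossing property on lines and trees to intermediate preferences on median graphs. *Proceedings of IJCAI 2015*, 32–38. arXiv:1505.06982.

Demange, G. (2012). Majority relation and median representative ordering. *SERIEs* 3, 95–109.

Djoković, D. Ž. (1973). Distance-preserving subgraphs of hypercubes. *Journal of Combinatorial Theory, Series B* 14, 263–267.

Faliszewski, P., Karpov, A. and Obraztsova, S. (2022). The complexity of election problems with group-separable preferences. *Autonomous Agents and Multi-Agent Systems* 36.

Feder, T. (1992). Product graph representations. *Journal of Graph Theory* 16, 467–488.

Gao, Y. and Peng, Y. (2026). Coxeter Condorcet domains. arXiv:2606.01690.

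Graham, R. L. and Winkler, P. M. (1985). On isometric embeddings of graphs. *Transactions of the American Mathematical Society* 288, 527–536.

Kemeny, J. G. (1959). Mathematics without numbers. *Daedalus* 88, 577–591.

Mulder, H. M. (1978). The structure of median graphs. *Discrete Mathematics* 24, 197–204.

Mulder, H. M. and Schrijver, A. (1979). Median graphs and Helly hypergraphs. *Discrete Mathematics* 25, 41–50.

Nehring, K. and Puppe, C. (2007). The structure of strategy-proof social choice, Part I. *Journal of Economic Theory* 135, 269–305.

Puppe, C. and Slinko, A. (2019). Condorcet domains, median graphs and the single-crossing property. *Economic Theory* 67, 285–318. Results are cited by their numbers in arXiv:1507.08219.

Puppe, C. and Slinko, A. (2025). *Condorcet Domains: The Mathematics of Coherent Collective Decision-Making.* Book manuscript, November 2025.

Sen, A. K. (1966). A possibility theorem on majority decisions. *Econometrica* 34, 491–499.
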